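# AN EXPLICIT PALM COUPLING FOR THE GINIBRE PROCESS

Claude

*Autonomous unpublished manuscript*

Goldman showed that deleting one suitably chosen point turns the Ginibre process into its reduced Palm process, and asked for a description of that point. We show that it can be taken to be the survivor of a race of exponential clocks, whose rates are explicit ratios of reproducing kernels. For nested finite-dimensional spaces the race is uniquely defined and gives an exact monotone coupling. This covers the finite Ginibre ensembles and, in a bounded window, every Hermitian determinantal process with its Palm processes. On the whole plane we construct a weak solution of the race. The same mechanism gives invariant monotone couplings on countable sets, with no assumption on the symmetry group.

**1. Introduction and statement of the main results.** For $j\ge0$, let $\phi^{(j)}$ be the determinantal process on $\mathbb C$ with kernel

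$$\frac1\pi e^{-(|z|^2+|z'|^2)/2}\sum_{i\ge j}\frac{(z\overline{z'})^i}{i!}.$$

Then $\phi=\phi^{(0)}$ is the Ginibre process and $\phi_0=\phi^{(1)}$ is its reduced Palm process at the origin. Goldman [5, Theorem 1] proved that $\phi=\phi_0\cup\{Z\}$ in some coupling, with $Z$ a standard complex Gaussian variable. His argument rests on the fact that the Loewner order of kernels implies stochastic domination, due in the discrete case to Lyons [8] and to Borcea, Brändén and Liggett [1]. Møller and O'Reilly [12] extended the theorem to all Hermitian determinantal processes: at most one point has to be deleted, and its marginal law is known.

These proofs go through Strassen's theorem and give no rule for selecting the point. Goldman asks how $Z$ depends on $\phi_0$, and for an explicit labelling of the Ginibre points [5, Problems 2 and 3]. Lyons asks for a natural or explicit monotone coupling, already in the discrete case [9, Section 2.4]. Møller and O'Reilly ask for a construction in a compact window [12, Section 1]. We address these questions with a single rule.

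Put $\mu_j(dz)=|z|^{2j}e^{-|z|^2}dz/(\pi j!)$. Let $\mathcal P_n$ be the space of polynomials of degree less than $n$. If $k$ is its reproducing kernel in $L^2(\rho)$, set

$$\ell_{n,\rho}(z)=\frac{k(z,z)\,k(0,0)}{|k(z,0)|^2}-1\in[0,\infty].$$

Infinite products below are limits in probability over increasing centered discs (Lemma 4).

THEOREM 1. *Attach independent standard exponential clocks $\xi_z$ to the points of $\psi=\phi^{(j)}$. On an extension of the probability space there is a random function $\Lambda_t(z)$ such that almost surely, for all $t>0$, the set*

$$U_t=\{z\in\psi;\ \Lambda_t(z)<\xi_z\}\tag{1}$$

*is finite and nonempty, and*

$$\Lambda_t(z)=\int_0^t\ell_{|U_s|,\rho_s}(z)\,ds,\qquad \rho_t(dz)=e^{-\Lambda_t(z)}\prod_{y\in\psi\setminus U_t}\Big|1-\frac zy\Big|^2\mu_j(dz).\tag{2}$$

*Moreover:*

(a) *$E|U_t|\le(1-e^{-t})^{-1}$, and $U_t$ is eventually a single point $Z$.*

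(b) *$\psi\setminus\{Z\}$ has the law of $\phi^{(j+1)}$, and $Z$ has law $\mu_j$.*

(c) *Given $\psi\setminus\{Z\}$ and the final measure $\rho_\infty$, the law of $Z$ is $\rho_\infty/\rho_\infty(\mathbb C)$.*

For $j=0$, part (b) is Goldman's theorem. Equations (1) and (2) identify the deleted point, and (c) describes its dependence on $\phi_0$. The solution is a weak one: we do not prove uniqueness on the whole plane. In finite dimension we do prove uniqueness, with no regularity assumption.

Let $\nu$ be a $\sigma$-finite measure on a standard Borel space $\mathbb E$, and let $W\subsetneq V$ be finite-dimensional subspaces of $L^2(\nu)$. Write $\mathsf D(V,\nu)$ for the law of the determinantal process given by the projection on $V$. Consider a weight $w:\mathbb E\to[0,1]$ for which $V$ keeps its dimension in $L^2(w\nu)$. Let $K_w(x)$ and $L_w(x)$ be the diagonal values of the reproducing kernels of $V$ and $W$ in $L^2(w\nu)$, and put

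$$D_w=K_w-L_w,\qquad \lambda_w=L_w/D_w,$$

with $\lambda_w=\infty$ where $D_w=0$. The *flow* is the equation

$$w_t(x)=\exp\Big(-\int_0^t\lambda_{w_s}(x)\,ds\Big).\tag{3}$$

Solutions are required to be continuous in $t$ for almost every $x$.

The *race* starts from a sample $X$ of $\mathsf D(V,\nu)$ with independent standard exponential clocks $\xi_x$. It alternates the following two steps and stops as soon as $W=\{0\}$.

1. Strike out the points that lie in $\{D_1=0\}$. Replace $V,W$ by their subspaces of functions vanishing at these points, and restrict $\nu$ to $\{D_1>0\}$.
2. Follow (3) until the first time $t$ at which $-\log w_t(x)=\xi_x$ for a remaining point $x$, and strike out $x$. Replace $V,W$ by the subspaces $V^x,W^x$ of functions vanishing at $x$, the measure $\nu$ by $w_t\nu$, and each remaining clock $\xi_y$ by $\xi_y+\log w_t(y)$.

THEOREM 2. *The race is almost surely well defined and is uniquely determined by $X$ and the clocks. The set $Y\subset X$ of struck points has law $\mathsf D(W,\nu)$. Given the struck points and their times, $X\setminus Y$ has law $\mathsf D(V',\nu')$, where $V'$ and $\nu'$ are the final space and measure.*

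For example, in the Ginibre ensemble with two points $x,y$, the survivor is $x$ with probability $|y|^2/(|x|^2+|y|^2)$.

THEOREM 3. *Let $0\le L\le K\le I$ be trace-class operators on $L^2(\nu)$, with $K-L$ of finite rank $k\ge1$. Run the race on the random spaces $W\subset V$ defined in Section 3.2, over $\mathbb E$ with at most $k$ atoms added. Then $Y\cap\mathbb E\subset X\cap\mathbb E$ are determinantal with kernels $L$ and $K$, and they differ by at most $k$ points.*

Palm conditioning at $k$ points subtracts a nonnegative kernel of rank at most $k$. So Theorem 3 provides the construction requested in [12], for Palm measures of every order. On a finite set it applies to every pair $L\le K$, and Remark 3 gives a version with polynomially many arithmetic operations.

Our last result concerns symmetry. Write $\mathbf P^K$ for the determinantal measure with kernel $K$ on a countable set.

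THEOREM 4. *Let $\mathbb E$ be countable, let $0\le L\le K\le I$ on $\ell^2(\mathbb E)$, and let $\Gamma$ be any group of permutations of $\mathbb E$. Suppose that each element of $\Gamma$ preserves the pair $(L,K)$ up to conjugation by a diagonal unitary operator. Then $\mathbf P^L$ and $\mathbf P^K$ have a $\Gamma$-invariant monotone coupling.*

Lyons and Thom [10] obtained invariant couplings in the sofic case, after Bowen [2] had treated spanning forests of residually amenable groups. By Theorem 4, the wired and free uniform spanning forests of every connected locally finite graph have a monotone coupling invariant under all automorphisms. Domination alone does not imply such a conclusion [11]. A recent related result, concerning a single process, is that invariant determinantal processes on countable groups are factors of i.i.d. [13].

Two earlier ideas lie behind the construction. The first is the observation of Feder and Mihail [4], used in [8], that the covariances of a function with all the occupation variables sum to zero when the number of points is fixed. The second is to reveal points by independent clocks while reweighting the others. This is the negative-fields localization of Chen and Eldan [3]; see [7] for a continuous version. The new ingredient is the rate $L/(K-L)$, for which one revealing process is exact for two different laws.

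Section 2 solves (3). Theorems 2 and 3 are proved in Section 3, Theorem 1 in Section 4, and Theorem 4 in Section 5.

**2. Preliminaries.** Let $m=\dim W\ge1$ and $n=\dim V$. Extend an orthonormal basis of $W$ to one of $V$. Let $H_t$ and $G_t$ be the Gram matrices of these two bases in $L^2(w_t\nu)$. We write $K_t$ for $K_{w_t}$, and similarly for $L$, $D$ and $\lambda$. The product $\lambda w$ is zero where $w=0$.

PROPOSITION 1. *Suppose that $D_w>0$ almost everywhere for $w\equiv1$. Then (3) has a unique maximal solution, defined on an interval $[0,T)$, and*

$$\det G_t=e^{-mt}\det H_t,\qquad \lim_{t\uparrow T}\det G_t=0.\tag{4}$$

PROOF. Let $(a(x),b(x))\in\mathbb C^m\times\mathbb C^{n-m}$ be the values of the basis at $x$. Absorbing the squared length of this vector into $\nu$ changes neither the rates nor the Gram matrices. We may therefore assume that $|a|^2+|b|^2=1$, that $\nu(\mathbb E)=n$, and that $b\ne0$. For a weight $w$, put

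$$H=\int aa^*w\,d\nu,\qquad A=\Big(\int ba^*w\,d\nu\Big)H^{-1},\qquad \Sigma=\int bb^*w\,d\nu-AHA^*.\tag{5}$$

Then $H\le I$, $\Sigma\le I$, and

$$L_w=a^*H^{-1}a,\qquad D_w=r^*\Sigma^{-1}r,\qquad\text{where } r=b-Aa.\tag{6}$$

*Step 1: properties of any solution.* For almost every $x$, the function $w_t(x)$ is absolutely continuous, with $\dot w=-\lambda w$. Hence $\int_0^t\int\lambda w\,d\nu\,ds\le n$, and $D\lambda w=Lw$ almost everywhere. It follows that

$$\frac d{dt}\log\frac{\det G_t}{\det H_t}=-\int D\lambda w\,d\nu=-\int Lw\,d\nu=-m,$$

which is the first part of (4). Differentiating (5) gives $\dot AH=-\int ra^*\lambda w\,d\nu$. Since $|r|^2\le D$, the Cauchy–Schwarz inequality gives $\|\dot AH\|^2\le m\int\lambda w\,d\nu$. Thus

$$\int_0^t\|\dot A_sH_s\|^2\,ds\le mn.\tag{7}$$

As long as $H$ is bounded below, $A$ is therefore $\frac12$-Hölder, with a constant that tends to zero with the length of the interval.

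*Step 2: pointwise estimates.* For $t_0\le1/4$, let $\mathcal X$ be the set of continuous paths $(A,H,\Sigma)$ on $[0,t_0]$ such that

$$\tfrac12I\le H,\Sigma\le I,\qquad A_0=0,\qquad \|A_t-A_s\|\le\tfrac14|t-s|^{1/2}.$$

This set is convex, and it is complete for the distance

$$d=\sup_{0<t\le t_0}\big(t^{-1/2}\|A_t-A_t'\|+\|H_t-H_t'\|+\|\Sigma_t-\Sigma_t'\|\big).$$

A path in $\mathcal X$ defines $\lambda$ through (6), and then $\Lambda_t=\int_0^t\lambda_s\,ds$ and $w_t=e^{-\Lambda_t}$. Note that $|a|^2/(2|r|^2)\le\lambda\le2/|r|^2$.

Fix $x$ and $t>0$, and put $q=\min_{s\le t}|r_s(x)|$ and $h_t=\min(1,t/|b(x)|^2)$. We claim that $w_t=0$ if $q=0$, and that otherwise

$$(1-w_t)+t\lambda_tw_t+(1+\sqrt t/q)\Lambda_tw_t\le Ch_t.\tag{8}$$

If $|b|\ge\sqrt t$, then $q\ge3|b|/4$ and $\lambda_s\le4/|b|^2$ for $s\le t$, which gives (8). If $|b|<\sqrt t$, then $|a|^2\ge3/4$. Let $s_0$ be a time at which the minimum $q$ is attained. Then $|r_s|^2\le2q^2+|s-s_0|/8$, so

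$$\Lambda_t\ge\int_0^{t/2}\frac{3\,ds}{16q^2+s},\qquad w_t\le\Big(1+\frac t{32q^2}\Big)^{-3}.\tag{9}$$

Together with $\lambda_t\le2/q^2$ and $\Lambda e^{-\Lambda/2}\le1$, this proves the claim. It also shows that $w_t(x)$ is continuous in $t$, and locally Lipschitz for $t>0$, with $|\dot w_t|\le Ch_t/t$.

Now move along the segment joining two paths at distance $d$. Where $q>0$, the derivative of $\lambda_s$ along the segment is at most $Cd(1+\sqrt t/q)\lambda_s$ in absolute value. By (9), $w_t$ tends to zero with $q$. So (8) yields

$$|w_t-w_t'|\le Cd\,h_t.\tag{10}$$

*Step 3: contraction.* Insert $w_t$ in (5) to obtain a new path. Put $\varepsilon=\int\min(1,\sqrt{t_0}/|b|)\,d\nu$, which tends to zero with $t_0$. We have

$$\int h_t\,d\nu\le\varepsilon,\qquad\int|b|h_t\,d\nu\le\varepsilon\sqrt t.$$

By (8), the matrices $\int aa^*w_t\,d\nu$ and $\int bb^*w_t\,d\nu$ are within $C\varepsilon$ of $I$, and their time derivatives are at most $C\varepsilon/t$. By (10), they vary by at most $C\varepsilon d$ between two paths. For

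$$\int ba^*w_t\,d\nu=-\int ba^*(1-w_t)\,d\nu,$$

the corresponding bounds on the norm, the derivative and the variation are $C\varepsilon\sqrt t$, $C\varepsilon/\sqrt t$ and $C\varepsilon d\sqrt t$.

The new $A$ thus satisfies $\|\dot A_t\|\le C\varepsilon/\sqrt t$. For small $t_0$, the map sends $\mathcal X$ into itself and multiplies distances by at most $C\varepsilon<1$. Its fixed point solves (3). By Step 1, every solution lies in $\mathcal X$ for small $t_0$, so the solution is locally unique.

*Step 4: continuation.* Suppose that $G_t$ stays bounded below on $[0,t_1)$, with $t_1<\infty$. By (7), $A$ is $\frac12$-Hölder up to $t_1$. If $r_{t_1}(x)=0$, then $a(x)\ne0$ and $\lambda_s(x)\ge c/(t_1-s)$, so $w_{t_1}(x)=0$. The hypothesis of the proposition therefore holds for the measure $w_{t_1}\nu$, and we can restart at $t_1$.

This gives global uniqueness. Since $G_t$ decreases, it also shows that $\det G_t\to0$ if $T<\infty$. If $T=\infty$, use $\det G_t\le e^{-mt}$. □

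**3. The race, proof of Theorems 2 and 3.**

3.1. *Proof of Theorem 2.* We use induction on $m$, the case $m=0$ being trivial. The flow is the unique solution of a Borel equation, so it depends measurably on the preceding strikes.

Consider the first step of the race, and put $N=\{D_1=0\}$. The functions of $V\ominus W$ vanish on $N$, so the two kernels agree on $N\times N$. Hence the restrictions of $\mathsf D(V,\nu)$ and $\mathsf D(W,\nu)$ to $N$ have the same law. Given that this restriction is $S$, the squared-determinant densities show that the other points have laws $\mathsf D(V^S,\nu|_{N^c})$ and $\mathsf D(W^S,\nu|_{N^c})$. The orthogonal complement of $W^S$ in $V^S$ is still $V\ominus W$. We may thus assume that $D_1>0$ almost everywhere.

Given $X$, the clocks ring independently, that of $x$ with density $\lambda_t(x)w_t(x)$ on $[0,T)$. There are no ties. The probability that no clock has rung by time $t$ is $E\prod_{x\in X}w_t(x)=\det G_t$. By (4), some clock rings before $T$.

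Let $(f_i)$ be the orthonormal basis of $V$. For fixed $x_1=x$, the measure

$$\frac1{(n-1)!}|\det(f_i(x_l))|^2\prod_{l=2}^nw_t(x_l)\,\nu(dx_l)$$

has mass $K_t(x)\det G_t$ and is proportional to $\mathsf D(V^x,w_t\nu)$. So the time and place of the first strike have law

$$\det G_t\;K_t(x)\lambda_t(x)w_t(x)\,dt\,\nu(dx).\tag{11}$$

Given these, the remaining points have law $\mathsf D(V^x,w_t\nu)$, and their residual clocks are independent standard exponentials.

Now take a sample of $\mathsf D(W,\nu)$, and run its clocks at the rates $\lambda_t+1$, with the same deterministic function $\lambda_t$. By the same computation, the time and place of its first ring before $T$ have law

$$e^{-mt}\det H_t\;L_t(x)(\lambda_t(x)+1)w_t(x)\,dt\,\nu(dx).\tag{12}$$

Its remaining points have law $\mathsf D(W^x,e^{-t}w_t\nu)=\mathsf D(W^x,w_t\nu)$.

Since $K\lambda=L(\lambda+1)$, identity (4) shows that (11) and (12) coincide. Therefore $\mathsf D(W,\nu)$ is obtained by drawing $(t,x)$ from (11) and adding to $x$ a sample of $\mathsf D(W^x,w_t\nu)$. Almost surely $L_t(x)>0$, so $\dim W^x=m-1$. By induction, the rest of the race produces exactly such a sample, and the survivors have the stated conditional law. □

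REMARK 2. Measure time from the start of the race, and let $V_t$ and $w_t\nu$ be the current space and measure. The proof shows that, given the strikes up to time $t$, the remaining points have law $\mathsf D(V_t,w_t\nu)$ and carry independent exponential clocks. Strikes occur with intensity $K_t\lambda_tw_t\,d\nu\,dt$. Applying Theorem 2 from time $t$ on, we see that the survivors have conditional intensity $D_tw_t\,d\nu$.

3.2. *Proof of Theorem 3.* Let $g_1,\dots,g_k$ be orthonormal eigenvectors of $J=K-L$, with eigenvalues $\alpha_i\in(0,1]$. For each $i$ with $\alpha_i<1$, add to $\mathbb E$ an atom of mass one, with indicator $\delta_i$. Put

$$u_i=\sqrt{\alpha_i}\,g_i+\sqrt{1-\alpha_i}\,\delta_i,\qquad Rf=f-\sum_{\alpha_i<1}\sqrt{\frac{\alpha_i}{1-\alpha_i}}\,\langle f,g_i\rangle\,\delta_i,\qquad\widehat L=RLR^*.$$

The $u_i$ are orthonormal. For $f$ in the range of $I-J$, we have $Rf\perp u_i$ for all $i$, and $\|Rf\|^2=\langle(I-J)^{-1}f,f\rangle$. Hence $R(I-J)R^*$ is a projection that annihilates the $u_i$. Since $L\le I-J$, the trace-class operator $\widehat L$ is a positive contraction that annihilates them too.

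Retain each vector of an orthonormal eigenbasis of $\widehat L$ independently, with probability equal to its eigenvalue. Let $W$ be the span of the retained vectors, and let $V=W\oplus\operatorname{span}(u_1,\dots,u_k)$. Both spaces are almost surely finite dimensional.

By [6, Theorem 7], this random selection of eigenvectors represents a trace-class determinantal process as a mixture of projection processes. With Theorem 2, it follows that $Y$ and $X$ have kernels $\widehat L$ and $\widehat L+\sum_iu_iu_i^*$. The compressions of these kernels to $\mathbb E$ are $L$ and $K$, and $|X\setminus Y|=k$. □

REMARK 3. On a finite set the flow can be avoided. Let $p_x\ge q_x$ be the inclusion probabilities of $x$ under $\mathsf D(V,\nu)$ and $\mathsf D(W,\nu)$. Call $x$ *free* if $0<p_x<1$. While there are free sites, proceed as follows.

1. Choose a free site with $p_x=q_x$ if there is one. Otherwise choose a free site with probability proportional to $p_x(1-p_x)/(p_x-q_x)$.
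2. With probability $q_x$, condition both laws to contain $x$. Otherwise condition both to avoid $x$.

The conditioned laws again come from nested spaces, and their kernels are given by rank-one updates. After at most $|\mathbb E|$ rounds the larger process is a deterministic set $X$. We then sample $Y\subset X$ from the smaller one.

Each round clearly preserves the smaller law on average. Given the chosen site, it multiplies the larger law on average by

$$1-\frac{p_x-q_x}{p_x(1-p_x)}\,(1_{x\in X}-p_x).$$

The mean of this factor over the choice of $x$ is $1$, because $\sum_{x\text{ free}}(1_{x\in X}-p_x)=0$. So the coupling is exact.

**4. The race on the plane, proof of Theorem 1.** Fix $j$ and write $\mu=\mu_j$. Run the race with $\nu=\mu$, $V=\mathcal P_N$ and $W=\{f\in V;\ f(0)=0\}$. Denote the initial sample by $\psi_N$ and the survivor by $Z_N$.

Write $K_t(z,z')$ for the reproducing kernel of $V_t$ in $L^2(w_t\mu)$. Here $D_t(z)=|K_t(z,0)|^2/K_t(0)$ has finitely many zeros, so the first step of the race is void. If $n$ points remain, then $V_t=\mathcal P_n\cdot\prod_y(1-z/y)$, the product being over the struck points. This product cancels in the rate. The race is therefore exactly the system (1)–(2) for $\psi_N$.

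By Theorem 2, $\psi_N\setminus\{Z_N\}$ has law $\mathsf D(\mathcal P_{N-1},\mu_{j+1})$. At time zero $K_0(z,0)=1$, so $Z_N$ has law $\mu$. We shall let $N\to\infty$. The following lemma is proved in the Appendix; see [14] for closely related products.

LEMMA 4. *The products $\prod_{y\in\psi,\,|y|\le R}(1-z/y)$ converge in probability, locally uniformly, to an entire function $\Pi$. If $\Pi_N(z)=\prod_{y\in\psi_N}(1-z/y)$, then $(\psi_N,\Pi_N)$ converges in law to $(\psi,\Pi)$.*

The next two estimates are uniform in $N$. They say that distant points are struck quickly and that nearby points are not.

LEMMA 5. *For every Borel set $F$, we have $E|U^N_t\cap F|\le\mu(F)/(1-e^{-t})$.*

PROOF. Assume that $\gamma=\mu(F)>0$, and put $y(t)=E|U_t^N\cap F|\ge\gamma$. By Remark 2,

$$y=E\int_FK_tw_t\,d\mu,\qquad\gamma=E\int_FD_tw_t\,d\mu,\qquad-y'=E\int_F\Big(\frac{K_t^2}{D_t}-K_t\Big)w_t\,d\mu.$$

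The Cauchy–Schwarz inequality gives $-y'\ge y^2/\gamma-y$, that is, $(\gamma/y)'\ge1-\gamma/y$. Hence $\gamma/y\ge1-e^{-t}$. □

LEMMA 6. *We have $EK_t(0)\le1$. For all $R,\delta>0$,*

$$\lim_{s\downarrow0}\ \sup_NP\Big\{\sup_{|z|\le R}\Lambda^N_s(z)>\delta\Big\}=0.$$

PROOF. Between strikes, differentiating the inverse Gram matrix gives

$$\partial_tK_t(z,z')=\int K_t(z,x)K_t(x,z')\lambda_t(x)w_t(x)\,\mu(dx).$$

A strike at $x$ subtracts $K_t(z,x)K_t(x,z')/K_t(x)$. By Remark 2, the drift compensates the jumps exactly. There are fewer than $N$ jumps, and the diagonal values jump only downward. Thus the kernel is a local martingale, localized by stopping when the relevant diagonal values become large. In particular $EK_t(0)\le K_0(0)=1$.

Let $B$ be the centered disc of radius $2R$, and let $M_t=\int_BK_t(z)\,dz$. Then $M_0\le C_R$. By subharmonicity, $K_t(z)\le C_RM_t$ for $|z|\le R$. For large $M$, let $\sigma$ be the first time at which $M_t\ge M$. Then $P\{\sigma<\infty\}\le C_R/M$.

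Regard $g_t=K_t(\cdot,0)$ as an element of $L^2(B,dz)$, so that $g_0=1$. Since $\lambda_t(x)\le K_t(x)K_t(0)/|K_t(x,0)|^2$, its predictable quadratic variation grows at a rate of at most

$$K_t(0)\int_B\int|K_t(z,x)|^2w_t(x)\,\mu(dx)\,dz=K_t(0)M_t.$$

Doob's inequality gives $E\sup_{t\le s\wedge\sigma}\|g_t-1\|^2\le C_RM^2s$. The functions $g_t$ are holomorphic. So, outside an event of probability $C_R(M^{-1}+M^2s)$, we have $\sigma>s$ and $|g_t(z)|\ge1/2$ for all $t\le s$ and $|z|\le R$. In that case $\Lambda_s^N(z)\le C_RM^2s$ for $|z|\le R$. Let $s\to0$ and then $M\to\infty$. □

We also need the continuity of the finite race in its data. These data are a nonzero absolutely continuous measure $\rho$, a set $U$ of $n$ points, and their clocks. At a strike at $x$, the current measure is multiplied by $|1-z/x|^2$ and $n$ decreases by one. Say that $\rho^N\to\rho$ *in degree $n$* if the finite measures $(1+|z|^2)^{n-1}\rho^N$ converge weakly to $(1+|z|^2)^{n-1}\rho$.

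LEMMA 7. *For almost every sample of $\mathsf D(\mathcal P_n,\rho)$ with exponential clocks, the following holds. Suppose that $\rho^N\to\rho$ in degree $n$, and that the points and clocks converge to this sample. Then the times and places of the strikes converge. If $t_N\to t\in(0,\infty]$, where $t$ is not a strike time, and $z_N\to z$, then $\Lambda^N_{t_N}(z_N)\to\Lambda_t(z)$ in $[0,\infty]$, and $\rho^N_{t_N}\to\rho_t$ weakly.*

PROOF. For $n=1$ the rate is zero. Let $n\ge2$ and consider first the flow alone, with Gram matrices in the monomial basis.

Fix $0<\delta<\det G_0$, and stop the $N$th flow at the time $\theta_N$ when its Gram determinant reaches $\delta$. These times are bounded, by (4). The stopped Gram matrices are monotone in $t$, and are bounded above and below. The polynomial $u_t^N=k^N_t(\cdot,0)/k^N_t(0,0)$ is a time-independent multiple of the residual $r_t$ in (6), taken before the normalization of $(a,b)$. So (7) shows that its coefficients are $\frac12$-Hölder in $t$, uniformly in $N$.

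Along a subsequence, $\theta_N\to\theta$, the Gram matrices converge for every $t$ by Helly's theorem, and the coefficients of $u_t^N$ converge uniformly to those of a polynomial $u_t$. Let $\Lambda'$ be the integral of the rate computed from the limiting matrices. Suppose that $t_N\le\theta_N$, $t_N\to t$ and $z_N\to z$.

- If $u_s(z)\ne0$ for all $s\le t$, bounded convergence gives $\Lambda^N_{t_N}(z_N)\to\Lambda_t'(z)$.
- If $u_s(z)=0$ for some $s\le t$, and $t>0$, the Hölder bound gives $\Lambda'_t(z)=\infty$. The same convergence then follows from Fatou's lemma.

The only remaining case is $t=0$ with $z$ one of the finitely many zeros of $u_0$. Hence $\exp(-\Lambda^N_{t_N})\rho^N\to\exp(-\Lambda'_t)\rho$ in degree $n$.

The Hölder bound also shows that $\exp(-\Lambda_t'(z))$ is continuous in $t$ when $u_0(z)\ne0$. So this weight solves (3) for $\rho$, and its Gram determinant at time $\theta$ is $\delta$. Proposition 1 identifies the limit. Letting $\delta\downarrow0$, we obtain convergence of the whole sequence for all $t\in(0,T)$.

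Almost surely, the first strike of the limiting race occurs at a time in $(0,T)$ and at a single point $x\ne0$. The function $\Lambda_t(x)$ is strictly increasing while it is finite. Therefore the first strikes converge, the residual clocks converge, and the new measures converge in degree $n-1$. We conclude by induction. □

PROOF OF THEOREM 1. *Tightness.* Fix $s>0$. By Lemma 5, the size $n_s^N$ of $U^N_s$ and the positions of its points are tight. Every polynomial $p$ of degree less than $n_s^N$ satisfies $|p(z)|^2\le k^N_s(z,z)\int|p|^2d\rho_s^N$. Hence

$$\int_{|z|>R}|p|^2d\rho_s^N\le\vartheta^N_R\int|p|^2d\rho_s^N,\qquad\text{where }\vartheta^N_R=\int_{|z|>R}K_sw_s\,d\mu.$$

By Lemma 5, $\sup_NE\vartheta^N_R\to0$ as $R\to\infty$.

The density of $\rho^N_s$ with respect to $\mu$ is at most $|\Pi_N(z)|^2/\prod_{y\in U_s^N}|1-z/y|^2$. By Lemma 4 and the maximum principle, the supremum of this function on each disc is tight. Taking monomials for $p$, we see that the measures $\rho_s^N$ are tight in degree $n^N_s$, with absolutely continuous limits. The limits are nonzero, because $1/\rho_s^N(\mathbb C)\le K_s(0)$ and $EK_s(0)\le1$.

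*Passage to the limit.* By Skorokhod's theorem we may assume, along a subsequence, that the following objects converge almost surely:

- the configuration $\psi_N$ with its clocks, and the function $\Pi_N$;
- for each rational $s>0$, the set $U_s^N$, its residual clocks, and $\rho_s^N$;
- for each rational $s>0$ and integer $R$, the variable $\sup_{|z|\le R}\Lambda^N_s(z)\in[0,\infty]$, whose limit we call $\eta_{s,R}$.

By Lemma 6, $\eta_{s,R}\downarrow0$ almost surely as $s\downarrow0$.

The law $\mathsf D(\mathcal P_n,\rho)$ is continuous under convergence of $\rho$ in degree $n$. So Remark 2 passes to the limit: given $(n_s,\rho_s)$, the set $U_s$ has law $\mathsf D(\mathcal P_{n_s},\rho_s)$, with independent exponential residual clocks. By Lemma 7, the $N$th race after time $s$ converges to the finite race started from these data. Its strike times are almost surely irrational, so the races obtained from different values of $s$ are consistent. This defines $U_t$ and $\rho_t$ for all $t>0$, and a single survivor $Z=\lim Z_N$.

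*Identification.* Define $\Lambda$ by the integral in (2). Let $s<t$ be rational and let $z_N\to z$, with $|z|<R$. The integral of the $N$th rate at $z_N$ over $[s,t]$ converges by Lemma 7. Its integral over $[0,s]$ is asymptotically at most $\eta_{s,R}$. Letting $s\downarrow0$ gives $\Lambda_t^N(z_N)\to\Lambda_t(z)$.

Together with $\Pi_N\to\Pi$, this proves the formula for $\rho_t$ at rational times. It also shows that $\xi_z\le\Lambda_t(z)$ for $z\in\psi\setminus U_t$, and that the positive residual clock of a point $z\in U_t$ is $\xi_z-\Lambda_t(z)$. Thus (1) and (2) hold at rational times, and the finite race carries them to all later times.

Part (a) follows from Lemma 5, Fatou's lemma and the monotonicity of $U_t$. Part (b) follows from the laws of $Z_N$ and $\psi_N\setminus\{Z_N\}$. For each $N$, part (c) holds by Theorem 2. It passes to the limit because $\rho^N_\infty$ converges weakly to the nonzero measure $\rho_\infty$. □

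REMARK 8. Apply Theorem 1 successively for $j=0,1,2,\dots$, each time to the configuration left by the preceding deletion. This gives points $Z_1,Z_2,\dots$ of $\phi$ such that $|Z_n|^2$ has the Gamma$(n,1)$ law. They exhaust $\phi$, because the intensity of $\phi^{(j)}$ tends to zero locally. Moreover $\{Z_n;\ n>j\}$ has the law of $\phi^{(j)}$ for every $j$. This labelling has the three properties listed in [5, Problem 3].

PROBLEM 1. Is the solution constructed in Theorem 1 a function of $\psi$ and the clocks alone, and do the finite races converge without passing to a subsequence?

**5. Invariant couplings, proof of Theorem 4.** Denote the given pair by $(L_0,K_0)$. Let $\mathcal K$ be the set of all pairs $0\le L\le K\le I$, which is compact and metrizable under entrywise convergence. Conjugating $(L_0,K_0)$ by a diagonal matrix of independent uniform phases gives an invariant law on $\mathcal K$, and does not change the two determinantal measures.

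Suppose that the theorem fails. The pairs of marginals of invariant monotone couplings form a compact convex set. By separation, there are real functions $f,g$, depending on finitely many sites, such that $E[f(X)+g(Y)]\le0$ for every invariant random pair $Y\subset X$, while

$$\Phi(L,K)=\mathbf P^K(f)+\mathbf P^L(g)$$

is positive at $(L_0,K_0)$. Choose $0<\eta<\Phi(L_0,K_0)/2$, and positive numbers $c_o$, $o\in\mathbb E$, with sum $1$. Put

$$\Psi(L,K)=\sum_oc_o\big(L(o,o)^2+K(o,o)^2\big)\in[0,2].$$

Let $(L,K)$ be a random pair whose law maximizes $E[\Phi+\eta\Psi]$ among invariant laws on $\mathcal K$. The maximum exceeds $2\eta$. We shall prove that

$$L(o,o)\in\{0,1\}\quad\text{for all }o,\text{ almost surely}.\tag{13}$$

This gives a contradiction. Indeed, given $(L,K)$, put $Y=\{o;\ L(o,o)=1\}$ and draw $X$ from $\mathbf P^K$. Then $Y\subset X$ is an invariant pair, so $E\Phi\le0$ and the maximum is at most $2\eta$.

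*Dilation.* As in [9], we first pass to projections. Identify $\mathbb E$ with $\mathbb E\times\{0\}$ inside $\widehat{\mathbb E}=\mathbb E\times\{0,1,2,3\}$. The map

$$Sv=\big(L^{1/2}v,\ (K-L)^{1/2}v,\ (I-K)^{1/2}v\big)$$

is an isometry into $\ell^2(\mathbb E\times\{1,2,3\})$. Put

$$\mathcal U=\begin{pmatrix}0&S^*\\S&I-SS^*\end{pmatrix},\qquad\widehat L=\mathcal U1_{\mathbb E\times\{1\}}\mathcal U,\qquad\widehat K=\mathcal U1_{\mathbb E\times\{1,2\}}\mathcal U.$$

The operator $\mathcal U$ is a unitary involution. So $\widehat L\le\widehat K$ are projections, with compressions $L$ and $K$. They depend measurably and equivariantly on $(L,K)$. Write $q_x\le p_x$ for their diagonal entries, and $n_x$ for the occupation variable of $x$.

*Reweighting.* For a projection $Q$ and a real function $h$ with $\|h\|_\infty\le1/2$, the projection on $\sqrt{1+h}\,\operatorname{ran}Q$ is

$$Q^h=\sqrt{1+h}\;Q(I+QhQ)^{-1}Q\,\sqrt{1+h}.$$

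This operation preserves the order of projections. Expanding it in a norm-convergent series, we see that $F(h)=\mathbf P^{Q^h}(f)$ has a second-order Taylor expansion with remainder $O(\|h\|_\infty^3)$, uniformly in $Q$. The linear and quadratic terms are uniformly bounded forms, and are continuous under bounded pointwise convergence of $h$.

If $h$ is supported at one site $x$, then $\mathbf P^{Q^h}$ is $\mathbf P^Q$ reweighted by $1+h_xn_x$. This is immediate in finite rank and follows in general by strong approximation. In that case

$$F(h)=F(0)+\frac{h_x\,C^Q_x(f)}{1+h_xQ(x,x)},\qquad C_x^Q(f)=\operatorname{Cov}_{\mathbf P^Q}(f,n_x).$$

So the linear term of $F$ is $\sum_xC^Q_x(f)h_x$, and $\sum_x|C_x^Q(f)|$ is bounded uniformly in $Q$. A constant $h$ leaves $Q$ unchanged, whence $\sum_xC_x^Q(f)=0$.

Let $\lambda_x\ge0$ be a bounded measurable equivariant function of $(L,K)$. Let $\sigma_x$ be independent fair signs, and take

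$$h_x=\varepsilon\sqrt{\lambda_x}\,\sigma_x+\varepsilon^2\lambda_xq_x.$$

Averaging over the signs gives

$$E_\sigma[F(h)-F(0)]=\varepsilon^2\sum_x\lambda_x\big(q_x-Q(x,x)\big)C_x^Q(f)+O(\varepsilon^3),$$

$$E_\sigma[(F(h)-F(0))^2]=\varepsilon^2\sum_x\lambda_xC_x^Q(f)^2+O(\varepsilon^3).$$

The same formulas hold for $g$ and, uniformly in $o$, for $n_o$. For $Q=\widehat L$ the first sum vanishes.

*Maximality.* The compressions of $(\widehat L^h,\widehat K^h)$ to $\mathbb E$ have an invariant law on $\mathcal K$. Comparing it with the maximizer and letting $\varepsilon\to0$, we obtain

$$E\sum_x\lambda_x\big[\eta A_x-(p_x-q_x)B_x\big]\le0,\tag{14}$$

where

$$A_x=\sum_oc_o\big(C_x^{\widehat L}(n_o)^2+C_x^{\widehat K}(n_o)^2\big),\qquad B_x=C_x^{\widehat K}(f)+2\eta\sum_oc_op_oC_x^{\widehat K}(n_o).$$

Here $\sum_x|B_x|$ is uniformly bounded and $\sum_xB_x=0$.

First take $\lambda_x=1_{\{p_x=q_x\}}$. Then (14) gives $A_x=0$ wherever $p_x=q_x$. At such a site $\widehat K(o,x)=0$ for all $o\in\mathbb E\setminus\{x\}$, and $n_x$ is deterministic if $x\in\mathbb E$. Thus, under $\mathbf P^{\widehat K}$, the variable $n_x$ is independent of the configuration in $\mathbb E$, and $B_x=0$.

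Next take $\lambda_x=1_{\{p_x-q_x>\delta\}}/(p_x-q_x)$. This is at least $1$ where it is nonzero, so (14) gives

$$\eta E\sum_{p_x-q_x>\delta}A_x\le E\sum_{p_x-q_x>\delta}B_x.$$

As $\delta\downarrow0$, the right side tends to $E\sum_xB_x=0$. Hence every $A_x$ vanishes almost surely. In particular $q_o(1-q_o)=C_o^{\widehat L}(n_o)=0$ for $o\in\mathbb E$, which is (13). □

## APPENDIX: PROOF OF LEMMA 4

Write $\psi_\infty=\psi$. The kernels converge locally uniformly, so $\psi_N\to\psi$ in law [15]. The same then holds jointly with the product over any fixed disc. It suffices to show that the product over $\{R<|y|\le R'\}$ tends to $1$ in probability, locally uniformly in $z$, as $R\to\infty$, uniformly in $R'>R$ and $N\le\infty$.

Let $S_l=\sum_{R<|y|\le R'}y^{-l}$. For $|z|\le R/2$, the logarithm of this product is

$$-zS_1-\tfrac12z^2S_2+O\Big(|z|^3\sum_{|y|>R}|y|^{-3}\Big).$$

The intensity of $\psi_N$ is at most $1/\pi$, so the last sum has mean $O(1/R)$. By rotation invariance, $ES_1=ES_2=0$.

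The process $\psi_N$ is given by the projection $Q$ on the span of $e_i=z^i/\sqrt{i!}$, $j\le i<j+N$, in $L^2(\mu_0)$. The variance of a linear statistic $\sum_yf(y)$ is

$$\sum_i\|(I-Q)fe_i\|^2\le\frac1\pi\int|f|^2dz.$$

This gives $E|S_2|^2=O(R^{-2})$.

For $S_1$, the term $i=j$ is at most $R^{-2}$. For $i>j$ we have $e_i/z=e_{i-1}/\sqrt i$, so the $i$th term equals $i^{-1}\operatorname{Var}1_{\{R^2<\Gamma_i\le R'^2\}}$, where $\Gamma_i$ has the Gamma$(i,1)$ law. By Chebyshev's inequality,

$$\sum_{i\ge1}\frac1i\operatorname{Var}1_{\{\Gamma_i>r\}}\le\sum_{i\ge1}\min\Big(\frac1i,\frac1{(i-r)^2}\Big)=O(r^{-1/2}).$$

Applying this with $r=R^2$ and $r=R'^2$ gives $E|S_1|^2=O(1/R)$. □
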